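\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\LL}{{\mathcal L}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\IR}{{\mathcal R}}
\newcommand{\IC}{{\mathcal C}}
\newcommand{\HO}{{\mathcal H}}
\newcommand{\QED}{\hfill$\square$\medskip}

\begin{document}

\title{Interchangeable Algorithms for Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roby, Sottile, Stroomer, and West proved that jeu de taquin, internal row
insertion, internal column insertion, and hopscotch preserve Knuth
equivalence and define the same dual equivalence. We give a short proof.
By following one box through two growth diagrams, we show that an insertion
is a sequence of slides and that a slide is a sequence of insertions, and
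that these sequences can be chosen without looking at the entries.
Both parts of the theorem follow at once.
\end{abstract}

\maketitle

\section*{Introduction}

A skew tableau can be moved about the plane by Sch\"utzenberger's
slides~\cite{Schu}, or by the internal insertions of Sagan and
Stanley~\cite{SS}, performed along rows or along columns.
Roby, Sottile, Stroomer, and West~\cite{RSSW} added a fourth algorithm,
hopscotch. Their main theorem says that all four preserve Knuth equivalence,
and that Haiman's dual equivalence~\cite{Ha} is unchanged if slides are
replaced in its definition by any of the other three.

Their proof treats the two equivalences separately.
For dual equivalence it develops a theory of complementary local rules,
computes the complement of a piecewise-linear rule for row insertion, and
recognises the result from a description of jeu de taquin due to James and
Kerber~\cite{JK}.
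For Knuth equivalence it appeals to an adaptation of the arguments
of~\cite{SS}.

We replace these ingredients by Lemma~\ref{lem:key}, whose proof follows a
single box and has two cases.
The lemma expresses a simple fact: pushing some rows of a tableau to the right
by column insertion is the same, up to translation, as pulling the other rows
to the left by sliding.
Each algorithm can therefore simulate the other.
This gives the statements on Knuth equivalence and on dual equivalence
together, and it also shows that insertion is compatible with standard
renumbering.

The link between sliding and inserting through complementary strips is due to
Stembridge~\cite{Stem} and to~\cite{RSSW}; the transpose of our lemma is a
standardised form of~\cite[Theorem~4.2]{RSSW}.
What we add is its direct proof, and its use as a simulation in both directions.
It is classical that slides can carry out a Schensted
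insertion~\cite[\S1.2]{Fu}, and the analogue for internal column insertion is
used in~\cite[Lemma~6.6]{IMSS} to show that it commutes with crystal operators.
We need neither crystals nor relations on words.
The shape produced by the one-box case of our lemma is the one given by van
Leeuwen's local rule~\cite{vL}, which is studied together with its symmetries
in~\cite{GPPSS}.

Section~\ref{sec:tab} fixes our conventions for tableaux and slides.
Section~\ref{sec:rules} defines the four operations and states the theorem,
which is proved in Section~\ref{sec:proof}.
In Section~\ref{sec:comp} we check that our definitions agree with the closed
formulas of~\cite{RSSW}, and we recover the results of that paper on
complementation.
The plan of the proof is this:
\[
\begin{array}{ccc}
\text{Jeu de taquin}&
\stackrel{\text{Lemma \ref{lem:key}}}{\longleftrightarrow}&
\text{Internal column insertion}\\[4pt]
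\llap{\scriptsize its transpose\ }\Big\updownarrow&&
\Big\updownarrow\rlap{\scriptsize\ definition}\\[8pt]
\text{Internal row insertion}&&\text{Hopscotch}
\end{array}
\]

\section{Tableaux and slides}\label{sec:tab}

Fix $m\geq1$. A {\it shape} is a weakly decreasing sequence
$\lambda=(\lambda_1,\ldots,\lambda_m)$ of integers of any sign, drawn in matrix
coordinates as the boxes $(i,j)$ with $1\le i\le m$ and $j\le\lambda_i$.
Ordered by inclusion, these shapes form a {\it row frame}.
Their transposes form a {\it column frame}.
These are the settings used in~\cite{RSSW} for column insertion and for row
insertion, respectively, so that insertion can always be reversed.
We write $\lambda+1$ for the translate of $\lambda$ by one column to the right
(in a column frame, by one row down), and we use the same notation for tableaux.

A {\it tableau} $P$ with entries from $[k]$ is a chain
$\beta^0\subseteq\cdots\subseteq\beta^k$ in a frame such that each
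$\beta^i/\beta^{i-1}$, which we fill with $i$'s, is a horizontal strip.
Its {\it inner} and {\it outer borders} are $\beta^0$ and $\beta^k$, and this
pair is its {\it shape} $\beta^k/\beta^0$.
We say that $Q$ {\it extends} $P$ if the inner border of $Q$ is the outer
border of $P$.
A tableau is {\it standard} if each strip is one box.
Numbering the boxes of each strip in turn from left to right gives the
{\it standard renumbering} $st(P)$, which together with the content determines
$P$.
An {\it ordinary} tableau, one whose borders are partitions, lies in all
sufficiently large frames of both kinds.

Inward and outward jeu de taquin slides are defined in a frame in the usual
way~\cite[\S1.2]{Fu}.
They take tableaux to tableaux and are inverse to each other.
A slide moves an entry by at most one column, so equal entries keep their
left-to-right order. As ties are broken according to that order,
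{\it slides commute with standard renumbering}.

Tableaux joined by a sequence of slides are {\it Knuth-equivalent}.
Tableaux of equal shape are {\it dual equivalent} if their shapes remain equal
under every sequence of slides, the same starting boxes being used for both.
We will work in one frame at a time.
The next lemma, which concerns only the classical jeu de taquin, says that the
choice does not matter.

\begin{lem}\label{lem:frame}
For ordinary tableaux lying in a frame, Knuth equivalence and dual equivalence
in that frame agree with the usual notions, defined by slides among partitions.
\end{lem}

\noindent{\bf Proof. }
By renumbering and transposing, we may assume that we have a row frame.
Outward slides at the ends of rows $1,\ldots,m$, in turn, take $P$ to $P+1$.
After enough such translations, any finite sequence of slides in the frame takes
place among partitions.
Thus Knuth equivalence in the frame implies the usual one, and the usual dual
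equivalence implies that in the frame.

For the converses, note that the slides which rectify an ordinary tableau stay
in the frame.
Tableaux that are Knuth-equivalent in the usual sense have the same
rectification~\cite{Schu}, so they are Knuth-equivalent in the frame.
If $P$ and $P'$ are dual equivalent in the frame, then one sequence of slides
takes both to the same partition shape, and one sequence takes both back.
Any two tableaux of the same partition shape are dual equivalent in the usual
sense~\cite{Ha}, and hence so are $P$ and $P'$.
\QED

\section{Local rules and the four operations}\label{sec:rules}

\subsection{Growth diagrams}
We use Fomin's local rules; see~\cite[\S7.13 and Appendix~1]{EC2}.
A {\it square} is an array of shapes
\[
\begin{array}{cc}\alpha&\beta\\ \gamma&\delta\end{array}
\]
in which each step right or down adds one box.
All three rules allow every square with $\beta\neq\gamma$.
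A square with $\beta=\gamma$ is allowed by
\begin{itemize}
\item[$\J$:] (jeu de taquin) if the boxes $\beta/\alpha$ and $\delta/\beta$
   share an edge;
\item[$\IC$:] (internal column insertion, in a row frame) if $\delta/\beta$ is
   in the column just after that of $\beta/\alpha$;
\item[$\IR$:] (internal row insertion, in a column frame) if $\delta/\beta$ is
   in the row just after that of $\beta/\alpha$.
\end{itemize}
For $\J$, a missing $\beta$ or $\gamma$ can be supplied in exactly one way.
For $\IC$ and $\IR$, the same is true of a missing $\alpha$ or $\delta$.
Indeed, for $\IC$ with $\beta=\gamma$, the two boxes must lie in columns $j$ and
$j+1$, where $j$ is a part of $\beta$. We get $\alpha$ by shortening the last row
of length $j$, and $\delta$ by lengthening the first.

Let $\LL$ be one of these rules and let $P,Q$ be standard tableaux.
For $\J$, suppose that one extends the other.
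For $\IC$ and $\IR$, suppose that they share a specified border, inner or outer.
Then $P$ and $Q$ are adjacent sides of a unique {\it growth diagram}, a
rectangular array of shapes whose squares are all allowed.
We set $\LL(P,Q)=(T,U)$, where $T$ is the side opposite $P$ and $U$ is the side
opposite $Q$.

Reading the same diagram in other ways gives $\LL(T,U)=(P,Q)$ and
$\LL(Q,P)=(U,T)$, so $\LL$ is a symmetric involution.
Its corners show how the borders match.
For $\J$, if $Q$ extends $P$ then $T$ extends $U$.
For $\IC$ and $\IR$, if $P$ and $Q$ share an inner border, then $T$ extends $Q$,
$U$ extends $P$, and $T$ and $U$ share an outer border.

Each square records a meeting between an entry of $P$ and an entry of $Q$.
Under $\J$ the two entries exchange boxes if they are adjacent, and otherwise
both stay.
Under $\IC$, starting from an inner border, both stay unless they occupy the same
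box, in which case both go to the first free box of the next column.

The passage from $P$ to $T$ is the {\it $\LL$-move} determined by $Q$.
It is a sequence of {\it $\LL$-steps}, one for each box of $Q$.
A $\J$-step is a slide, and a $\IC$-step or $\IR$-step is an internal insertion
or its reverse.

For arbitrary tableaux, $\LL(P,Q)=(T,U)$ means that $T$ and $U$ have the contents
of $P$ and $Q$, and that $\LL(st(P),st(Q))=(st(T),st(U))$.
The existence of such $T$ and $U$ will be part of what we prove.

\subsection{Hopscotch}
Let $\sigma^k\subseteq\cdots\subseteq\sigma^0$ be a tableau in a row frame.
The chain of sequences
\[
 (\,\underbrace{\infty,\ldots,\infty}_{i}\,,\ \sigma^i,\ -\infty,-\infty,\ldots),
 \qquad i=0,\ldots,k,
\]
is a {\it stable tableau} $Q$ with entries from $[k]$.
It has an $i$ in every column missed by $\sigma^{i-1}/\sigma^i$.
The tableau we began with is its {\it stable complement} $Q^S$.
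As in~\cite{RSSW}, we disregard vertical shifts, and so we ignore infinite parts
when matching borders.
Thus $S$ is a bijection from stable tableaux to tableaux which exchanges inner
and outer borders.

If $P$ is a tableau, $Q$ is a stable tableau, and one extends the other, then
$P$ and $Q^S$ share a border. {\it Hopscotch} is defined by
\begin{equation}\label{eq:hop}
  \HO(P,Q)=(T,U)\qquad\Longleftrightarrow\qquad \IC(P,Q^S)=(T,U^S).
\end{equation}
The passages from $P$ to $T$ and from $Q$ to $U$ are both {\it $\HO$-moves}.

\subsection{The theorem}
Two tableaux of equal shape are {\it $\LL$-dual equivalent} if their shapes
remain equal whenever the same sequence of $\LL$-moves is applied to both.
For $\LL=\HO$, this definition applies to stable tableaux as well.

\begin{thm}[{\cite[Theorems 3.2, 4.2, 5.3, and 5.6]{RSSW}}]\label{thm:main}
Let $\LL$ be any of $\J$, $\IR$, $\IC$, and $\HO$.
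Then $\LL$ is a well-defined involution, and the following hold.
\begin{itemize}
\item[(i)] If $\LL(P,Q)=(T,U)$, then $T$ is Knuth-equivalent to $P$, and $U$ to
   $Q$ (for hopscotch, $U^S$ to $Q^S$).
\item[(ii)] Two tableaux are $\LL$-dual equivalent if and only if they are dual
   equivalent.
\item[(iii)] Two stable tableaux with entries from $[k]$ are $\HO$-dual
   equivalent if and only if their stable complements are dual equivalent.
\end{itemize}
\end{thm}

In particular, by Lemma~\ref{lem:frame}, all four relations on ordinary tableaux
are Haiman's, whichever frames are used.

\section{Sliding and inserting}\label{sec:proof}

We work in a row frame.
If $\mu\subseteq\lambda\subseteq\mu+1$, then $\lambda/\mu$ and $(\mu+1)/\lambda$
are vertical strips occupying complementary sets of rows.
Square brackets will denote the standard tableau that numbers a vertical strip
from top to bottom.

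\begin{lem}\label{lem:key}
Let $P$ be a standard tableau of shape $\nu/\lambda$, and let $\mu$ be a shape
with $\mu\subseteq\lambda\subseteq\mu+1$.
Then there is a standard tableau $T$ of shape $\kappa/\mu$, with
$\kappa\subseteq\nu\subseteq\kappa+1$, such that
\begin{align*}
  \J\bigl(P,[\lambda/\mu]\bigr)&=\bigl(T,[\nu/\kappa]\bigr),\\
  \IC\bigl(P,[(\mu+1)/\lambda]\bigr)&=\bigl(T+1,[(\kappa+1)/\nu]\bigr).
\end{align*}
\end{lem}

\noindent{\bf Proof. }
Both diagrams can be computed one entry of $P$ at a time, and the two strips in
the conclusion have the same form as those in the hypothesis.
So we may assume that $P$ has one entry $x$, in the box $(i,\lambda_i+1)$.
Note that $\lambda_r>\lambda_i$ for $r<i$.
Let $h\leq i$ be the first row with $\mu_h=\mu_i$.
We claim that $x$ ends at $(h,\mu_i+1)$ under $\J$ and at $(h,\mu_i+2)$ under
$\IC$, and that both strips remain vertical strips numbered from top to bottom.
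The lemma then holds with $\kappa$ obtained by adding a box to row $h$ of $\mu$.

Under $\J$, the entry $x$ meets the first strip $\lambda/\mu$ from bottom to top.
The entries below row $i$ lie strictly to its left, and do not move it.
Those above row $h$ lie strictly to the right of column $\mu_i+1$, so if $x$
reaches $(h,\mu_i+1)$, it stays there.
Under $\IC$, the entry $x$ meets the second strip $(\mu+1)/\lambda$ from top to
bottom.

\smallskip
{\it Case 1: row $i$ belongs to the first strip}, so $\lambda_i=\mu_i+1$.
Here $h=i$, since $\mu_r\geq\lambda_r-1>\mu_i$ for $r<i$.
Under $\J$, the entry $x$ changes places with its left neighbour and arrives at
$(i,\mu_i+1)$.
Under $\IC$ nothing moves, and $x$ stays at $(i,\mu_i+2)$.
Every entry keeps its row.

\smallskip
{\it Case 2: row $i$ belongs to the second strip}, so $\lambda_i=\mu_i$.
For $h\le r<i$ we have $\lambda_r>\lambda_i=\mu_r$.
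Hence these rows belong to the first strip, and its entries there are stacked
directly above $x$.
Under $\J$, each of them drops one row while $x$ climbs to $(h,\mu_i+1)$.
Under $\IC$, nothing moves until $x$ meets the entry $y$ of row $i$, which shares
its box.
The first $i$ rows of the current shape then agree with those of $\mu+1$, so $x$
and $y$ go to $(h,\mu_i+2)$.
The remaining entries lie below row $i$, and nothing else moves.
As the second strip had no entries in rows $h,\ldots,i-1$, its order is
preserved.
\QED

\begin{ex}
Let $\lambda=(2,1,0)$ and $\mu=(1,0,0)$.
Sliding the tableau $P$ below into $(2,1)$ and then into $(1,2)$ gives the
tableau on the left. Column insertion from $(3,1)$ gives its translate, on the
right.
\[
\begin{array}{ccc}\cdot&2&3\\1\\4\end{array}
\quad\stackrel{\J}{\longleftarrow}\quad
P=\begin{array}{ccc}\cdot&\cdot&3\\\cdot&2\\1&4\end{array}
\quad\stackrel{\IC}{\longrightarrow}\quad
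\begin{array}{cccc}\cdot&\cdot&2&3\\\cdot&1\\\cdot&4\end{array}
\]
\end{ex}

\begin{prop}\label{prop:sim}
Let $\LL$ be $\IC$ or $\IR$.
On standard tableaux, every $\LL$-step is a sequence of slides, and every slide
is a sequence of $\LL$-steps.
The starting boxes of the sequence depend only on the given starting box and on
the shape of the tableau.
\end{prop}

\noindent{\bf Proof. }
Transposition preserves the rule $\J$ and exchanges $\IC$ with $\IR$, so we may
take $\LL=\IC$.
When one of its two strips is empty, Lemma~\ref{lem:key} reads
\begin{align*}
  \J\bigl(P,[\lambda/(\lambda-1)]\bigr)&=\bigl(P-1,[\nu/(\nu-1)]\bigr),\\
  \IC\bigl(P,[(\lambda+1)/\lambda]\bigr)&=\bigl(P+1,[(\nu+1)/\nu]\bigr).
\end{align*}
Since $\J$ and $\IC$ are involutions, each of them can translate a tableau in
either direction, by a move that depends only on its shape.

When one of its two strips is a single box, the lemma expresses an arbitrary step
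of either kind at the inner border as a move of the other kind, followed by a
translation.
Both rules commute with translation, so we may translate first.
This gives the required sequence.

Finally, the half-turn $\lambda\mapsto(-\lambda_m,\ldots,-\lambda_1)$ reverses
inclusion and preserves the allowed squares of $\J$ and of $\IC$.
It reduces steps at the outer border to steps at the inner border.
\QED

\noindent{\bf Proof of Theorem~\ref{thm:main}. }
First let $\LL$ be $\J$, $\IC$, or $\IR$.
By Proposition~\ref{prop:sim} (trivially for $\J$), the $\LL$-move that $st(Q)$
determines on $st(P)$ is a sequence of slides.
Apply these slides to $P$ itself.
As slides commute with standard renumbering, the result is the tableau $T$
required by the definition of $\LL$, and it is Knuth-equivalent to $P$.
By symmetry the same holds for $U$ and $Q$.
Thus $\LL$ is well defined and (i) holds.
It is an involution because it is one on standard tableaux.

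For (ii), the shapes that occur depend only on standard renumberings.
Let $P$ and $P'$ be standard and dual equivalent.
They have the same shape, so an $\LL$-step acts on both as the same sequence of
slides.
The results are again dual equivalent, and in particular have the same shape.
By induction on the number of steps, $P$ and $P'$ are $\LL$-dual equivalent.
Exchanging the roles of slides and $\LL$-steps proves the converse.

Lastly, by~(\ref{eq:hop}), hopscotch is $\IC$ with its second argument relabelled
by the bijection $S$.
It is therefore an involution, its moves on a tableau are exactly the
$\IC$-moves, and its moves on a stable tableau $Q$ correspond exactly to the
$\IC$-moves on $Q^S$.
So (i), (ii), and (iii) for $\HO$ follow from (i) and (ii) for $\IC$.
\QED

\noindent{\bf Remark.}
Proposition~\ref{prop:sim} also gives a converse to (i).
For each of the four operations, the Knuth classes in its frame are precisely the
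orbits of its moves.

\section{Horizontal strips and complementation}\label{sec:comp}

\subsection{Closed formulas}
In~\cite{RSSW}, the rules $\IR$ and $\IC$ are given by formulas that complete two
horizontal strips $\beta/\alpha$ and $\gamma/\alpha$ with a shape $\delta$.
For completeness, we check that our definitions lead to the same formulas.
Number $\beta/\alpha$ from left to right, and perform the insertions at the boxes
of $\gamma/\alpha$ from left to right.
A starting box that holds no entry is simply added to both borders.

For $\IR$, the rows are treated from the bottom up.
Once row $i$ has been treated, its outer border is at $\max\{\beta_i,\gamma_i\}$.
Each box common to the two strips in row $i-1$ then sends its entry to row $i$,
where it exceeds all the entries present and settles at the end. Hence
\[
 \delta_i=\max\{\beta_i,\gamma_i\}+\min\{\beta_{i-1},\gamma_{i-1}\}-\alpha_{i-1},
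\]
which is~\cite[(4.1)]{RSSW}.

For $\IC$, suppose inductively that the boxes between $\alpha$ and the current
outer border form a horizontal strip, whose entries increase to the right.
An insertion in column $c$ shifts the entries in consecutive columns
$c,c+1,\ldots$ one column to the right.
It thus adds to this strip the first column $c'\geq c$ that the strip missed, and
the hypothesis persists.
Row $i$ of the strip cannot pass column $\alpha_{i-1}$, where $\alpha_0=\infty$.
So if $d_i$ boxes overflow into row $i$ from below, with $d_m=0$, then
\[
 \delta_i=\min\{\beta_i+\gamma_i-\alpha_i+d_i,\ \alpha_{i-1}\},\qquad
 d_{i-1}=\beta_i+\gamma_i-\alpha_i+d_i-\delta_i,
\]
which is~\cite[(5.1)]{RSSW}.

\subsection{Complementation}
In a column frame, the {\it complement} of a tableau
$Q:\beta^0\subseteq\cdots\subseteq\beta^k$ is the tableau
\[
  Q^C:\quad \beta^k\subseteq\beta^{k-1}+1\subseteq\cdots\subseteq\beta^0+k.
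\]
Note that $Q^{CC}=Q+k$.
We did not need this operation above, but its properties also follow from
Lemma~\ref{lem:key}.

\begin{thm}[{\cite[Theorems 4.2 and 2.2]{RSSW}}]
Up to vertical translation,
\[
  \J(P,Q)=(T,U)\qquad\Longleftrightarrow\qquad \IR(P,Q^C)=(T,U^C).
\]
Two tableaux with entries from $[k]$ are Knuth-equivalent, or dual equivalent,
if and only if their complements are.
\end{thm}

\noindent{\bf Proof. }
As $\J$ and $\IR$ are involutions, we may assume that $P$ extends $Q$, and we may
take $P$ standard.
Apply the transpose of Lemma~\ref{lem:key} to the strips of $Q$ in turn, from the
last to the first.
If there are $n$ strips and $\J(P,Q)=(T,U)$, this gives $\IR(P,Q^C)=(T+n,U^C)$.
The reverse implication follows because $U^C$ determines $U$.

Since $\J$ and $\IR$ are symmetric, we may apply this equivalence to each
argument in turn.
We find that $\J(P,Q)=(T,U)$ if and only if $\J(P^C,Q^C)=(T^C,U^C)$, up to
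translations, which are themselves $\J$-moves depending only on shapes.
Thus complementation carries $\J$-moves to $\J$-moves in both directions.
It also preserves equality of shapes among tableaux with entries from $[k]$, and
the second assertion follows.
\QED

\begin{thebibliography}{99}

\bibitem{Fu}
W.~Fulton, {\it Young Tableaux}, Cambridge University Press, 1997.

\bibitem{GPPSS}
C.~Gaetz, O.~Pechenik, S.~Pfannerer, J.~Striker, and J.~P. Swanson,
{\it Promotion permutations for tableaux}, arXiv:2306.12506.

\bibitem{Ha}
M.~D. Haiman, {\it Dual equivalence with applications, including a conjecture of
Proctor}, Discrete Math. {\bf 99} (1992), 79--113.

\bibitem{IMSS}
T.~Imamura, M.~Mucciconi, T.~Sasamoto, and T.~Scrimshaw,
{\it Skew column RSK dynamics and the box-ball system}, arXiv:2606.17525.

\bibitem{JK}
G.~James and A.~Kerber, {\it The Representation Theory of the Symmetric Group},
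Addison-Wesley, 1981.

\bibitem{vL}
M.~A.~A. van Leeuwen, {\it An analogue of jeu de taquin for Littelmann's crystal
paths}, S\'em. Lothar. Combin. {\bf 41} (1998), Art.~B41b.

\bibitem{RSSW}
T.~Roby, F.~Sottile, J.~Stroomer, and J.~West,
{\it Complementary algorithms for tableaux},
J. Combin. Theory Ser. A {\bf 96} (2001), 127--161; arXiv:math/0002244.

\bibitem{SS}
B.~E. Sagan and R.~P. Stanley, {\it Robinson-Schensted algorithms for skew
tableaux}, J. Combin. Theory Ser. A {\bf 55} (1990), 161--193.

\bibitem{Schu}
M.-P. Sch\"utzenberger, {\it La correspondance de Robinson}, in Combinatoire et
repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. {\bf 579},
Springer, 1977, 59--113.

\bibitem{EC2}
R.~P. Stanley, {\it Enumerative Combinatorics, Vol.~2}, with an appendix by
S.~Fomin, Cambridge University Press, 1999.

\bibitem{Stem}
J.~R. Stembridge, {\it Rational tableaux and the tensor algebra of $gl_n$},
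J. Combin. Theory Ser. A {\bf 46} (1987), 79--120.

\end{thebibliography}

\end{document}
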